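\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Gt}{\widetilde{\Gamma}_2}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of volume doubling, Poincar\'e inequality and Gaussian heat kernel estimate for non-negatively curved graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

Horn, Lin, Liu and Yau proved that a graph satisfying $CDE'(n,0)$ and $\Delta(\alpha)$ has the volume doubling property, the Poincar\'e inequality, Gaussian heat kernel bounds and the parabolic Harnack inequalities. We give a short proof, which needs only the weaker condition $CDE(n,0)$. Running the heat flow on a truncated distance function produces a good cutoff function on every ball. With this cutoff, one application of the maximum principle gives the local Li-Yau inequality with error term $1/R^2$. The continuous-time Harnack inequality, volume doubling and the Poincar\'e inequality then follow directly. Delmotte's theorem is used only for the two discrete-time statements.

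\section{Introduction}

On a complete $n$-dimensional manifold of non-negative Ricci curvature, Li and Yau \cite{LY86} showed that a positive solution of the heat equation on a ball of radius $R$ satisfies
\begin{equation}\label{eq:ly}
\frac{|\nabla u|^2}{u^2}-2\,\frac{\partial_tu}{u}\le C(n)\Big(\frac1t+\frac1{R^2}\Big)
\end{equation}
at the center of the ball. Integrating \eqref{eq:ly} gives the parabolic Harnack inequality. By the work of Grigor'yan \cite{G92} and Saloff-Coste \cite{SC92}, that inequality is equivalent to two-sided Gaussian bounds, and also to volume doubling together with the Poincar\'e inequality. Delmotte \cite{D99} proved the same equivalences on graphs.

Bauer, Horn, Lin, Lippner, Mangoubi and Yau \cite{BHLLMY15} introduced the curvature condition $CDE(n,0)$ and proved a version of \eqref{eq:ly} on graphs. Their error term is $1/R$, which is too large for a scale-invariant Harnack inequality. They reach $1/R^2$ only by assuming that so-called strong cutoff functions exist. Horn, Lin, Liu and Yau \cite{HLLY19} avoided cutoff functions and obtained all the properties above under the stronger condition $CDE'(n,0)$. They derive doubling from a variational inequality for the semigroup, an exponential integrability estimate and a Harnack inequality for the heat kernel. They then compare continuous and discrete time, obtain Gaussian bounds from a theorem of Coulhon and Grigor'yan and a chaining argument, and conclude with \cite{D99}.

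Later work has concentrated on the classical Bakry-\'Emery condition. M\"unch \cite{M19} proved doubling for finite graphs under $CD(n,0)$ by means of a nonlinear modified heat equation, and Pajot and Russ \cite{PR25} extended this to infinite graphs. Guo, Huang and Huang \cite{GHH26} treated unweighted graphs of bounded degree under $CD(\infty,0)$. They obtain doubling from the modified equation. Their Poincar\'e inequality comes from overlap and exit time estimates, a coupling with a finite chain, and a final reduction of the dilation constant. Ding, Liu and Zhou \cite{DLZ26} allow weights, with a measure bounded above and below, and combine a log-Harnack inequality and entropy estimates with the modified equation. These results assume less curvature than we do, and we do not recover them.

In this paper we show that the missing cutoff functions always exist, so that the original argument of Li and Yau goes through. The cutoff for $B(x_0,R)$ is
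\[
\rho=P_{R^2/16n}\big(R-d(x_0,\cdot)\big)_+-\frac R2,
\]
where $P_t$ is the heat semigroup. The proof has three steps: estimate $\rho$, apply the maximum principle with the barrier $1/t+1/\rho^2$, and integrate along a path. The result is the local Harnack inequality itself, which in \cite{HLLY19,GHH26,DLZ26} is reached only through Delmotte's theorem. Doubling and the Poincar\'e inequality each follow from one application of it. No nonlinear flow, entropy, exit time or covering argument is needed. The only result we quote is Delmotte's theorem, and only for the discrete-time statements.

The ingredients have the following sources. Cutoff functions were built from the heat flow on metric measure spaces by Mondino and Naber \cite{MN19}. Lemma~\ref{lem:smooth} is a standard semigroup estimate, see \cite{BL06} and, for graphs, \cite{LMP18}. The use of $\sqrt u$, the maximum principle and the integration along paths follow \cite{BHLLMY15}, and we carry out the integration in the form found in \cite{DLZ26}. Deducing a Poincar\'e inequality from a lower bound for the Neumann heat kernel is an idea of Kusuoka and Stroock \cite{KS87}. What is new, to our knowledge, is the observation that the heat flow removes the cutoff hypothesis of \cite{BHLLMY15}, and the short proof that results.

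Section~\ref{sec:prelim} contains the definitions and the main theorem. In Section~\ref{sec:LY} we construct the cutoff and prove the Li-Yau and Harnack inequalities. Volume doubling is proved in Section~\ref{sec:VG}, and the remaining properties in Section~\ref{sec:GE}.

\section{Preliminaries and statement of main results}\label{sec:prelim}

Let $G=(V,E)$ be a connected, locally finite graph with at least two vertices. It may be finite or infinite, and loops are allowed. The weights $\omega_{xy}=\omega_{yx}\ge0$ are positive exactly when $x\sim y$. Put
\[
m(x)=\sum_y\omega_{xy},\qquad p(x,y)=\frac{\omega_{xy}}{m(x)},
\]
and let $p_k(x,y)$ be the $k$-step transition probabilities of $p$. We write $d$ for the graph distance, $B(x,r)=\{y:d(x,y)\le r\}$ and $V(x,r)=\sum_{y\in B(x,r)}m(y)$.

\begin{definition}
Let $\alpha>0$. The condition $\Delta(\alpha)$ means that every vertex carries a loop and that $p(x,y)\ge\alpha$ whenever $x\sim y$.
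\end{definition}

\subsection{Laplace operators on graphs}

As in \cite[Section 5]{HLLY19}, we work with the normalized Laplacian
\[
\Delta f(x)=\sum_yp(x,y)\big(f(y)-f(x)\big).
\]
Other vertex measures reduce to this case, see Remark~\ref{rem:mu}. The operator $\Delta$ is bounded on $\ell^\infty(V)$, so $P_t=e^{t\Delta}$ can be differentiated in norm. The semigroup $P_t$ preserves positivity and constants and commutes with $\Delta$. By the symmetry of $\omega$, it also preserves $\sum_xm(x)f(x)$ for $f\ge0$.

A \emph{solution on $I\times B$} is a function $u:I\times V\to[0,\infty)$ such that $\partial_tu=\Delta u$ at all points of $I\times B$. A \emph{discrete-time solution} is defined in the same way, with $u(k+1,\cdot)-u(k,\cdot)$ in place of $\partial_tu$. Only the values on $B$ and its neighbors matter.

\subsection{Curvature dimension inequalities}

The gradient forms are
\begin{align*}
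\Gamma(f,g)(x)&=\frac12\sum_yp(x,y)\big(f(y)-f(x)\big)\big(g(y)-g(x)\big),\qquad\Gamma(f)=\Gamma(f,f),\\
\Gamma_2(f)&=\frac12\Delta\Gamma(f)-\Gamma(f,\Delta f),\\
\Gt(f)&=\Gamma_2(f)-\Gamma\Big(f,\frac{\Gamma(f)}f\Big)\qquad(f>0).
\end{align*}
Under $\Delta(\alpha)$ we have
\begin{equation}\label{eq:edge}
\Gamma(f)(x)\ge\frac\alpha2\big(f(y)-f(x)\big)^2\qquad\text{for }x\sim y.
\end{equation}

\begin{definition}
Let $0<n<\infty$. The graph satisfies
\begin{itemize}
\item $CD(n,0)$ if $\Gamma_2(f)\ge\frac1n(\Delta f)^2$ for all $f$;
\item $CDE(n,0)$ if $\Gt(f)(x)\ge\frac1n(\Delta f(x))^2$ whenever $f>0$ and $\Delta f(x)<0$;
\item $CDE'(n,0)$ if $\Gt(f)\ge\frac1nf^2(\Delta\log f)^2$ for all $f>0$.
\end{itemize}
\end{definition}

The next lemma is known \cite{HLLY19,M17,DLZ26}, and we include its proof.

\begin{lemma}\label{lem:cd}
$CDE'(n,0)$ implies $CDE(n,0)$, which implies $CD(n,0)$.
\end{lemma}

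\begin{proof}
The inequality $\log s\le s-1$ gives $f\Delta\log f\le\Delta f$, and this proves the first implication. For the second, we may take $f$ bounded, since the condition is local. If $\Delta f(x)<0$, apply $CDE(n,0)$ to $M+f$ and let $M\to\infty$. If $\Delta f(x)>0$, replace $f$ by $-f$. If $\Delta f(x)=0$, use $f+\varepsilon\mathbf 1_{\{x\}}$ and let $\varepsilon\to0$.
\end{proof}

\subsection{Main results}

\begin{definition}\label{def:props}
Fix $0<\eta<1$ and $0<\theta_1<\theta_2<\theta_3<\theta_4$. Given $x_0\in V$, $s\in\mathbb R$ and $R>0$, put
\begin{align*}
Q&=[s,s+\theta_4R^2]\times B(x_0,R),\\
Q^-&=[s+\theta_1R^2,s+\theta_2R^2]\times B(x_0,\eta R),\\
Q^+&=[s+\theta_3R^2,s+\theta_4R^2]\times B(x_0,\eta R).
\end{align*}
In the following properties the constants are independent of all points, radii, times and functions.
\begin{enumerate}
\item[$(DV)$] \textbf{Volume doubling:} $V(x,2r)\le C_1V(x,r)$.
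\item[$(P)$] \textbf{Poincar\'e inequality:} if $f_B$ is the $m$-average of $f$ over $B=B(x_0,r)$, then
\[
\sum_{x\in B}m(x)|f(x)-f_B|^2\le C_2r^2\sum_{x,y\in B(x_0,2r)}\omega_{xy}\big(f(y)-f(x)\big)^2.
\]
\item[$(\mathcal H)$] \textbf{Continuous-time Harnack inequality:} every solution on $Q$ satisfies $\sup_{Q^-}u\le C_{\mathcal H}\inf_{Q^+}u$.
\item[$(H)$] \textbf{Discrete-time Harnack inequality:} every discrete-time solution on $Q$ satisfies $u(k^-,x^-)\le C_Hu(k^+,x^+)$ for $(k^\pm,x^\pm)\in Q^\pm$ with $k^\pm\in\mathbb Z$, provided that a path in $B(x_0,R)$ with at most $k^+-k^-$ edges joins $x^-$ to $x^+$ (see Remark~\ref{rem:H}).
\item[$(G)$] \textbf{Gaussian estimate:} for $k\ge1$ and $d(x,y)\le k$,
\[
\frac{c_l\,m(y)}{V(x,\sqrt k)}e^{-C_ld(x,y)^2/k}\le p_k(x,y)\le\frac{C_r\,m(y)}{V(x,\sqrt k)}e^{-c_rd(x,y)^2/k}.
\]
\end{enumerate}
\end{definition}

The following is the main theorem of \cite{HLLY19}, with the curvature hypothesis relaxed.

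\begin{theorem}\label{th:main}
Suppose that $G$ satisfies $\Delta(\alpha)$ and $CDE'(n,0)$, or merely $\Delta(\alpha)$ and $CDE(n,0)$. Then $(DV)$, $(P)$, $(G)$, $(H)$ and $(\mathcal H)$ hold. The constants depend only on $n$ and $\alpha$ and, in the Harnack inequalities, on $\eta$ and the $\theta_i$.
\end{theorem}

No upper or lower bound on the weights or on $m$ is required. From now on we assume $\Delta(\alpha)$ and $CDE(n,0)$, as Lemma~\ref{lem:cd} permits. The letters $C$ and $c$ denote positive constants that depend only on $n$ and $\alpha$ and may change from line to line.

\section{A cutoff function, and Li-Yau type estimates}\label{sec:LY}

\subsection{The cutoff function}

\begin{lemma}\label{lem:smooth}
Let $f$ be bounded, with $|f(x)-f(y)|\le1$ for $x\sim y$. Then for $t>0$,
\[
\Gamma(P_tf)\le\frac12,\qquad|\Delta P_tf|\le\frac12\sqrt{\frac nt},\qquad|P_tf-f|\le\sqrt{nt}.
\]
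\end{lemma}

\begin{proof}
By $CD(n,0)$ and Jensen's inequality,
\[
\partial_sP_s\Gamma(P_{t-s}f)=2P_s\Gamma_2(P_{t-s}f)\ge\frac2nP_s\big((\Delta P_{t-s}f)^2\big)\ge\frac2n(\Delta P_tf)^2.
\]
Integrating over $0\le s\le t$ gives $\Gamma(P_tf)+\frac{2t}n(\Delta P_tf)^2\le P_t\Gamma(f)\le\frac12$. This proves the first two bounds. The third follows by integrating the second in $t$.
\end{proof}

\begin{lemma}\label{lem:cutoff}
For every $x_0\in V$ and $R>0$ there is a function $\rho:V\to\mathbb R$ such that, with $U=\{\rho>0\}$,
\begin{enumerate}
\item[(a)] $\rho(x_0)\ge R/4$ and $U\subset B(x_0,3R/4)$;
\item[(b)] $|\rho(y)-\rho(x)|\le\alpha^{-1/2}$ for $x\sim y$;
\item[(c)] $|\Delta\rho|\le n/\rho$ on $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f=(R-d(x_0,\cdot))_+$, $t=R^2/(16n)$ and $\rho=P_tf-R/2$. The bounds of Lemma~\ref{lem:smooth} read
\[
|P_tf-f|\le R/4,\qquad\Gamma(\rho)\le1/2,\qquad|\Delta\rho|\le2n/R.
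\]
The first gives (a). The second gives (b), by \eqref{eq:edge}. The third gives (c), because $\rho\le R/2$.
\end{proof}

\subsection{The local Li-Yau inequality}

\begin{theorem}\label{th:ly}
If $u>0$ is a solution on $[0,T]\times B(x_0,R)$, then at $x_0$
\[
\frac{\Gamma(\sqrt u)}u-\frac{\partial_tu}u\le C\Big(\frac1t+\frac1{R^2}\Big),\qquad0<t\le T.
\]
\end{theorem}

\begin{proof}
Put $w=\sqrt u$, $g=\Gamma(w)/u$ and $F=g-\partial_tu/u$. On $B(x_0,R)$ we have $\partial_tu=\Delta(w^2)=2w\Delta w+2\Gamma(w)$. Together with $\Delta w\ge-w$, this gives
\begin{equation}\label{eq:w}
\partial_tw=\Delta w+\frac{\Gamma(w)}w,\qquad F+g=-\frac{2\Delta w}w\le2.
\end{equation}
In particular $F\le2$, which settles the case $R<8$. Let $R\ge8$, and take $\rho$ and $U$ from Lemma~\ref{lem:cutoff}. All vertices within distance $2$ of $U$ lie in $B(x_0,R)$.

\emph{A differential inequality for $F$.} We have $uF=\Gamma(w)-\partial_tu$, and $\partial_tu$ also satisfies the heat equation on $U$. Hence, by \eqref{eq:w},
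\[
(\Delta-\partial_t)(uF)=\Delta\Gamma(w)-2\Gamma(w,\partial_tw)=2\Gt(w)\qquad\text{on }U.
\]
Where $F>0$, \eqref{eq:w} shows that $\Delta w<0$, so $CDE(n,0)$ gives $2\Gt(w)\ge u(F+g)^2/(2n)$. Expand $(\Delta-\partial_t)(uF)$ using $\partial_tu=\Delta u$, and divide by $u$. At every $x\in U$ where $F>0$ we obtain
\begin{equation}\label{eq:F}
\frac{(F+g)^2}{2n}\le-\partial_tF+\sum_yp(x,y)\frac{u(y)}{u(x)}\big(F(y)-F(x)\big).
\end{equation}

\emph{The barrier.} We claim that, for a large constant $A=A(n,\alpha)\ge8/\alpha$,
\[
F\le A\Big(\frac1t+\frac1{\rho^2}\Big)\qquad\text{on }(0,T]\times U.
\]
Since $\rho(x_0)\ge R/4$, this proves the theorem. Suppose that the claim fails. As $U$ is finite and $F\le2$, the function $F-A(t^{-1}+\rho^{-2})$ attains a positive maximum at some $(t,x)\in(0,T]\times U$. We compute at this point.

From $A\rho^{-2}<F\le2$ we get $\rho(x)>2\alpha^{-1/2}$. By (b), every $y\sim x$ has $|\rho(y)-\rho(x)|\le\rho(x)/2$, and so lies in $U$. Maximality now gives
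\[
-\partial_tF\le At^{-2},\qquad F(y)-F(x)\le A\big(\rho(y)^{-2}-\rho(x)^{-2}\big).
\]
Inserting these bounds in \eqref{eq:F}, we find
\begin{equation}\label{eq:max}
\frac{(F+g)^2}{2nA}\le\frac1{t^2}+\Delta(\rho^{-2})+\sum_yp(x,y)\Big(\frac{u(y)}{u(x)}-1\Big)\big(\rho(y)^{-2}-\rho(x)^{-2}\big).
\end{equation}

For $|z|\le\frac12$ one has $|(1+z)^{-2}-1|\le6|z|$ and $(1+z)^{-2}-1\le-2z+8z^2$. With $z=\rho(y)/\rho(x)-1$, properties (b) and (c) give
\[
|\rho(y)^{-2}-\rho(x)^{-2}|\le C\rho^{-3},\qquad\Delta(\rho^{-2})\le-2\rho^{-3}\Delta\rho+C\rho^{-4}\le C\rho^{-4}.
\]
By \eqref{eq:edge} and \eqref{eq:w} we also have $\frac\alpha2\big(w(y)/w(x)-1\big)^2\le g\le2$, and therefore $|u(y)/u(x)-1|\le C\sqrt g$.

Finally put $S=F+g>0$. Then $g\le S$, and both $t^{-1}$ and $\rho^{-2}$ are at most $S/A$. So \eqref{eq:max} yields
\[
\frac{S^2}{2nA}\le C\big(t^{-2}+\rho^{-4}+\sqrt g\,\rho^{-3}\big)\le CS^2\big(A^{-2}+A^{-3/2}\big).
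\]
Since $C$ does not depend on $A$, this is false for large $A$.
\end{proof}

\subsection{The Harnack inequality}

\begin{theorem}\label{th:harnack}
Let $u$ be a solution on $[0,T]\times B(x_0,R)$ and let $0<\eta<1$. For $x,y\in B(x_0,\eta R)$ and $0<t_1<t_2\le T$,
\[
u(t_1,x)\le u(t_2,y)\exp\Big(C\Big[\frac{t_2}{t_1}+\frac{t_2}{(1-\eta)^2R^2}+\frac{R^2}{t_2-t_1}\Big]\Big).
\]
In particular $(\mathcal H)$ holds.
\end{theorem}

\begin{proof}
By considering $u+\varepsilon$ we may assume that $u>0$. Apply Theorem~\ref{th:ly} to the balls of radius $(1-\eta)R$ centered in $B(x_0,\eta R)$. With $K=C\big(t_1^{-1}+(1-\eta)^{-2}R^{-2}\big)$ and $h=\log u+Kt$, it gives
\[
\partial_th\ge\Gamma(\sqrt u)/u\qquad\text{on }[t_1,t_2]\times B(x_0,\eta R).
\]
Thus $h$ is non-decreasing in time. For adjacent vertices $a,b$ of $B(x_0,\eta R)$, \eqref{eq:edge} gives
\[
\partial_th(b)\ge\frac\alpha2\big(e^{(h(a)-h(b))/2}-1\big)^2\ge\frac\alpha8\big(h(a)-h(b)\big)_+^2.
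\]
Fix $t\ge t_1$ and put $z(\tau)=h(t,a)-h(t+\tau,b)$ for $0\le\tau\le t_2-t$. Since $h(t,a)\le h(t+\tau,a)$, we get $z'\le-\frac\alpha8z_+^2$. If $z(\tau)>0$, then $z>0$ and $(1/z)'\ge\alpha/8$ on $[0,\tau]$. Hence in all cases
\[
h(t,a)-h(t+\tau,b)\le\frac8{\alpha\tau}.
\]

If $x\ne y$, join them through $x_0$ by a path in $B(x_0,\eta R)$ with $k\le2R$ edges, and spend time $\tau=(t_2-t_1)/k$ on each edge. Summing gives
\[
h(t_1,x)-h(t_2,y)\le\frac{8k^2}{\alpha(t_2-t_1)}\le\frac{32R^2}{\alpha(t_2-t_1)}.
\]
For $x=y$ the left side is at most $0$. Adding $K(t_2-t_1)$ proves the inequality.

For $(\mathcal H)$, translate time so that $s=0$. For points of $Q^-$ and $Q^+$ the bracket is at most $\theta_4/\theta_1+\theta_4/(1-\eta)^2+1/(\theta_3-\theta_2)$.
\end{proof}

\section{Volume growth}\label{sec:VG}

\begin{theorem}\label{th:dv}
$V(x,2r)\le CV(x,r)$ for all $x\in V$ and $r>0$.
\end{theorem}

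\begin{proof}
Let $f=(1-d(x,\cdot)/r)_+$ and $t=r^2/(4n)$. Lemma~\ref{lem:smooth}, applied to $rf$, gives $P_tf(x)\ge\frac12$. Theorem~\ref{th:harnack} with $R=4r$ and $\eta=\frac12$ then gives $P_{2t}f\ge c$ on $B(x,2r)$. Therefore
\[
c\,V(x,2r)\le\sum_ym(y)P_{2t}f(y)=\sum_ym(y)f(y)\le V(x,r).\qedhere
\]
\end{proof}

\section{Poincar\'e inequality and Gaussian estimate}\label{sec:GE}

\begin{theorem}\label{th:p}
The Poincar\'e inequality $(P)$ holds.
\end{theorem}

\begin{proof}
For $r<1$ the left side of $(P)$ is zero. Replacing $r$ by $\lfloor r\rfloor$, we may therefore assume that $r$ is a positive integer. Let $B=B(x_0,r)$ and $\Omega=B(x_0,2r)$. The Neumann Laplacian
\[
\Delta_\Omega f(x)=\sum_{y\in\Omega}p(x,y)\big(f(y)-f(x)\big)
\]
is self-adjoint on the finite-dimensional space $\ell^2(\Omega,m)$. The kernel $q_t(x,y)$ of $e^{t\Delta_\Omega}$ with respect to $m$ is symmetric and non-negative, and $\sum_{z\in\Omega}m(z)q_t(x,z)=1$. By the Cauchy-Schwarz inequality,
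\[
q_{r^2}(x,x)=\sum_{z\in\Omega}m(z)q_{r^2/2}(x,z)^2\ge\frac1{V(x_0,2r)}.
\]
All neighbors of $B(x_0,3r/2)$ lie in $\Omega$. So $q_t(x,\cdot)$, extended by zero, is a solution on $[0,\infty)\times B(x_0,3r/2)$. Theorem~\ref{th:harnack} with $\eta=\frac23$ and Theorem~\ref{th:dv} give
\[
q_{2r^2}(x,y)\ge c\,q_{r^2}(x,x)\ge\frac c{V(x_0,r)}\qquad(x,y\in B).
\]
Using this, and then $1-e^{-\lambda}\le\lambda$ in the spectral decomposition of $\Delta_\Omega$, we obtain
\begin{align*}
\sum_{x\in B}m(x)|f(x)-f_B|^2
&=\frac1{2V(x_0,r)}\sum_{x,y\in B}m(x)m(y)\big(f(y)-f(x)\big)^2\\
&\le\frac C2\sum_{x,y\in\Omega}m(x)m(y)q_{2r^2}(x,y)\big(f(y)-f(x)\big)^2\\
&=C\big\langle f-e^{2r^2\Delta_\Omega}f,f\big\rangle\le2Cr^2\langle-\Delta_\Omega f,f\rangle\\
&=Cr^2\sum_{x,y\in\Omega}\omega_{xy}\big(f(y)-f(x)\big)^2.\qedhere
\end{align*}
\end{proof}

To pass to discrete time we quote the following result, which does not involve curvature.

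\begin{theorem}[Delmotte {\cite[Theorem 1.7]{D99}}]\label{th:delmotte}
A weighted graph satisfying $\Delta(\alpha)$, $(DV)$ and $(P)$ satisfies $(G)$ and $(H)$. The constants depend only on $\alpha$, $C_1$, $C_2$ and the parameters in $(H)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Theorems~\ref{th:harnack}, \ref{th:dv} and \ref{th:p} give $(\mathcal H)$, $(DV)$ and $(P)$. Theorem~\ref{th:delmotte} then gives $(G)$ and $(H)$.
\end{proof}

We close with three remarks on conventions.

\begin{remark}\label{rem:mu}
The preliminaries of \cite{HLLY19} allow any vertex measure $\mu$ with $\sup m/\mu<\infty$. The Laplacian is then $\Delta_\mu=(m/\mu)\Delta$, and volumes are measured by $\mu$. Taking $k=1$ and $x=y$ in $(G)$ shows that the theorem can hold only if $\mu/m$ is bounded too. So let $D^{-1}\mu\le m\le D\mu$, and assume $CDE(n,0)$ for $\Delta_\mu$.

Increase the loop weights until the total weight at each $x$ is $D\mu(x)$. The new graph satisfies $\Delta(\alpha/D^2)$. Its normalized Laplacian is $D^{-1}\Delta_\mu$, which satisfies $CDE(n,0)$. Theorem~\ref{th:main} gives $(\mathcal H)$ for $\Delta_\mu$ after rescaling time. It also gives $(DV)$ and $(P)$, which pass to the comparable measure $m$. Theorem~\ref{th:delmotte}, applied to the original weights, gives $(G)$ and $(H)$.
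\end{remark}

\begin{remark}\label{rem:H}
In \cite{D99,HLLY19} the proviso in $(H)$ is written as $d(x^-,x^+)\le k^+-k^-$. For $\eta\le\frac12$ this is the same as ours, because geodesics between points of $B(x_0,R/2)$ stay in $B(x_0,R)$. For $R\ge2/(\theta_3-\theta_2)$ both provisos hold automatically. In the remaining case the path must be required to stay in the ball, since $u$ is arbitrary outside it; consider $x_0=0$, $x^\pm=\pm2$ and $R=5/2$ on the $7$-cycle with loops.

As usual, $(H)$ for one choice of $\eta,\theta_i$ implies $(H)$ for every choice. For bounded $R$ one iterates $u(k+1,y)\ge\alpha u(k,x)$ along the path, and for large $R$ one chains a bounded number of small cylinders.
\end{remark}

\begin{remark}
It suffices to know Theorem~\ref{th:delmotte} for infinite graphs. If $G$ is finite, apply it to $V\times\mathbb Z$ with the weights $\omega_{xy}\mathbf 1_{\{|i-j|\le1\}}$. Balls, volumes and transition probabilities of this graph are products, and it inherits the three hypotheses. Then $(H)$ for $G$ follows by taking functions that do not depend on $i$. The estimate $(G)$ follows by dividing by the return probability on $\mathbb Z$, which is comparable to $k^{-1/2}$.
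\end{remark}

\end{document}
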